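\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{es}[thm]{Example}
\newtheorem*{prb}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathfrak p}

\title{Sandpile groups and the exponent\\ of a product of two groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a finite group of exponent $e$ acts transitively by affine maps on an abelian group, we prove that the exponent of the latter is bounded in terms of $e$ alone. The bound comes from the sandpile group of the restricted Burnside group on two generators. Hence the multiplicative exponent of a finite brace bounds its additive exponent, and in a finite product $G=AB$ the exponents of the factors bound that of every abelian normal section. For $p$-groups with factors of given exponents this yields $\exp G=O(\log|G|)$. We also construct a product of two infinite $p$-groups having a non-trivial torsion-free abelian normal subgroup.
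\end{abstract}

\section{Introduction}
A group $G$ is the \emph{product} of its subgroups $A$ and $B$ when each of its elements has the form $ab$ with $a\in A$ and $b\in B$.
A central question about such groups is which finiteness conditions pass from the factors to the product \cite{AFG}.
For the exponent, the question is the following.

\begin{prb}
Is the exponent of a finite group $G=AB$ bounded by a function of $\exp A$ and $\exp B$?
\end{prb}

The dihedral groups show that it would not be enough to assume $G=\gen{A,B}$.

\subsection{Known bounds for exp AB}
If $A$ and $B$ are abelian, then $G$ is metabelian by a theorem of N.~It\^o \cite{ito}, and R.~B.~Howlett \cite{howlett} proved that $\exp G$ divides $\exp A\cdot\exp B$.
A soluble product of two periodic groups is periodic, and it has finite exponent if both factors do (cf.~\cite[Ch.~3]{AFG}).
A.~Mann \cite[Th.~1]{mann} gave a uniform version: there is a function $\varphi$ such that
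\begin{equation}\label{eq mann}
 \exp G\ \leq\ \varphi(\exp A,\ \exp B,\ \mathrm{dl}(G))
\end{equation}
for every soluble $G=AB$, where $\mathrm{dl}(G)$ is the derived length.
For a recent discussion of these bounds, with applications to Hopf algebras, see N.~Li \cite{li}.

The last parameter in \eqref{eq mann} cannot be estimated from the other two.
By Yu.~P.~Razmyslov \cite{razmyslov}, finite groups of exponent $4$, or of a given prime exponent $p\geq5$, have unbounded derived length.
Without solubility the infinite case behaves quite differently: N.~M.~Suchkov \cite{suchkov} found a product of two periodic groups which is not periodic.

\subsection{The abelian case and braces}\label{section abelian case}
Inductive arguments on products usually lead to \emph{triple factorizations}
\begin{equation}\label{eq triple}
 G=AB=AM=BM\ ,\qquad M\trianglelefteq G\ \mbox{ abelian}.
\end{equation}
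We call this the \emph{abelian case} of the Problem.
Here $G/M$ is a quotient of $A$, so only $\exp M$ is at stake.

Triple factorizations correspond to transitive affine actions on abelian groups (\S\ref{section products}), which Ya.~P.~Sysak studied under the name of radical modules (cf.~\cite{AFG}).
The regular affine actions are the \emph{braces}, introduced by W.~Rump \cite{rump} in connection with the Yang--Baxter equation.
For them the Problem asks whether the exponent of the multiplicative group bounds that of the additive group.

D.~Bachiller \cite{bachiller} showed that the two exponents agree when the additive group is a finite $p$-group of rank at most $p-2$.
In general they differ (Example \ref{es cyclotomic}), and \eqref{eq mann} gives a bound which also involves the derived length of the multiplicative group.

\section{Results}
We settle the abelian case, with no hypothesis on the structure of the factors.
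We do not settle the Problem for arbitrary finite groups: there we obtain a bound which still involves $\log|G|$.

Let $H=\gen{a,b}$ be a finite group, and let $I_H$ be the augmentation ideal of $\Z[H]$.
The abelian group
\begin{equation}\label{eq sandpile}
 S(a,b)=I_H\,/\,\Z[H]\,(2-a-b)
\end{equation}
is the \emph{sandpile group} of the Cayley digraph of $H$, and it is finite (\S\ref{section sandpile}).

The restricted Burnside problem was solved by E.~I.~Zel'manov \cite{zelmanov,zelmanov2} for prime powers.
The general case follows by the Hall--Higman reduction \cite{hallhigman} and the classification of finite simple groups.
Thus for each $e$ there is a finite group $R_e=\gen{x,y}$ of exponent $e$ with this property: every finite group $\gen{a,b}$ of exponent dividing $e$ is an image of $R_e$ under $x\mapsto a$, $y\mapsto b$.
We put
$$\kappa(e)=\exp S(x,y)\ .$$
Lemma \ref{lem sandpile} below gives $\kappa(e)\leq 2^{|R_e|-1}$.

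\begin{thm}\label{thm affine}
Let a group $A$ act transitively by affine maps on an abelian group $M$, and assume that every 2-generator subgroup of $A$ is finite.
Then $M$ is periodic.
If moreover $\exp A$ divides $e$, then
$$\exp M\ \ |\ \ \kappa(e)\ .$$
In particular, if the multiplicative group of a finite brace has exponent $e$, then the exponent of its additive group divides $\kappa(e)$.
\end{thm}

The point of the theorem is the uniform bound.
It is attained for $e=2$, where $\kappa(2)=4$ (\S\ref{section sandpile}).
We do not claim that it is efficient for large $e$.
Reductions to two generators followed by Zel'manov's theorem have been used before, for the derived subgroup by Mann \cite{mann2} and for the Schur multiplier by P.~Moravec \cite{moravec} and N.~Sambonet \cite{sambonet}.

By a \emph{normal section} of $G$ we mean a quotient $K/N$ of two normal subgroups $N\leq K$.

\begin{thm}\label{thm sections}
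Let $G=AB$, where $A$ is locally finite of exponent dividing $e$, and $B$ has exponent dividing $f$.
Put $s=f\cdot\kappa(e)$.
Then:
\begin{enumerate}[i)]
 \item every abelian normal section of $G$ has exponent dividing $s$;
 \item every soluble normal section of derived length $d$ has exponent dividing $s^d$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor triple}
With the same hypotheses, suppose that $G=AK$ for a soluble normal subgroup $K$ of derived length $d$.
Then $\exp G$ divides $e\cdot s^d$.
In particular, a finite group of the form \eqref{eq triple} satisfies
$$\exp G\ \ |\ \ \exp A\cdot\exp B\cdot\kappa(\exp A)\ .$$
\end{cor}

The corollary is immediate, because $G/K$ is a quotient of $A$.

\emph{Comparison with \eqref{eq mann}}:
the derived length of $G$ is replaced by that of the section under consideration, and the rest of the group need not be soluble.
When the section is $G$ itself, we recover \eqref{eq mann} in the explicit form $\exp G\ |\ s^{\mathrm{dl}(G)}$.

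Our next result applies to all finite products.
We write $m_p$ for the $p$-part of an integer $m$.

\begin{thm}\label{thm log}
Let $G=AB$ be a non-trivial finite group, where $\exp A$ divides $e$ and $\exp B$ divides $f$, and put $s=f\cdot\kappa(e)$.
\begin{enumerate}[i)]
 \item Suppose that $G$ is a $p$-group of class $c$, whose abelian normal subgroups can be generated by $r$ elements. Then
 $$\exp G\ \leq\ s_p^2\cdot\min\{c,r\}\ \leq\ s_p^2\cdot\log_p|G|\ .$$
 \item In general,
 $$\exp G\ \leq\ s^2\cdot\prod_{p\,\mid\,|G|}\log_p|G|_p\ .$$
\end{enumerate}
\end{thm}

Every prime occurring in ii) divides $ef$, so the number of factors in the product is bounded in terms of $e$ and $f$.
By contrast, a dihedral $2$-group is generated by two subgroups of order $2$ and has exponent $|G|/2$.
We give the deduction from Theorem \ref{thm sections} at once.

\begin{proof}[\bf Proof of Theorem \ref{thm log}]
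{\bf i)} Let $M$ be a maximal abelian normal subgroup of $G$, written additively.
Then $C_G(M)=M$ \cite[III.7.3]{huppert}.
Write $\exp M=p^k$. Then $k\geq1$, and $p^k$ divides $s_p$ by Theorem \ref{thm sections}.

Put $n=\min\{c,r\}$, and let $q$ be the least power of $p$ with $q\geq n$, so that $q<pn$.
Fix $g\in G$.
The operator $(g-1)^c$ vanishes on $M$, and $M/pM$ has dimension at most $r$.
Hence $(g-1)^n$ vanishes on $M/pM$, and so does $g^q-1=(g-1)^q$.
That is, $(g^q-1)M\leq pM$.

If an automorphism $u$ of $M$ satisfies $(u-1)M\leq p^iM$ with $i\geq1$, then
$$(u^p-1)M\ \leq\ \sum_{j=1}^{p}\binom pj p^{ij}M\ \leq\ p^{i+1}M\ .$$
By induction, $g^{qp^{k-1}}$ centralizes $M$, and therefore it lies in $M$.
So the order of $g$ divides $qp^{2k-1}$, which is less than $n\cdot s_p^2$.
Finally, $c\leq\log_p|G|$.

{\bf ii)} For each prime $p$ there are Sylow $p$-subgroups of $A$ and of $B$ whose product is a Sylow $p$-subgroup of $G$ \cite[VI.4.6]{huppert}.
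Apply i) to each of these products and multiply.
\end{proof}

Lastly, we show that the finiteness of the 2-generator subgroups in Theorem \ref{thm affine} cannot be weakened to periodicity.

\begin{thm}\label{thm periodic}
For every prime $p$ there is a countable $p$-group acting transitively by affine maps on a non-zero torsion-free abelian group $M$.
Consequently, there is a group $G=AB=AM=BM$ in which $A$ and $B$ are $p$-groups, and $M$ is a non-trivial torsion-free abelian normal subgroup.
\end{thm}

We do not know whether such an example exists with factors of finite exponent.

In \S\ref{section background} we recall how cocycles, affine actions and products are related.
Then we treat the sandpile group (\S\ref{section sandpile}), construct the periodic group needed for Theorem \ref{thm periodic} (\S\ref{section quotient}), and prove the remaining theorems (\S\ref{section proofs}).

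\section{Background}\label{section background}
All modules are left modules.
Let $A$ be a group and $M$ an $A$-module.
A \emph{cocycle} is a map $\pi:A\to M$ such that
$$\pi(gh)=\pi(g)+g\,\pi(h)\ .$$
Equivalently, $g\mapsto(\pi(g),g)$ is a homomorphism from $A$ to $M\rtimes A$.
In particular, a cocycle of a free group can be prescribed arbitrarily on a basis.
Every cocycle satisfies $\pi(1)=0$ and
\begin{equation}\label{eq power}
 \pi(g^n)=(1+g+\cdots+g^{n-1})\,\pi(g)\ .
\end{equation}

\subsection{Affine actions and braces}\label{section affine}
An action of $A$ on an abelian group $M$ is \emph{affine} if each element acts as an automorphism followed by a translation.
Such an action has the form
$$g\ast v=gv+\pi(g)\ ,$$
for a module structure on $M$ and a cocycle $\pi$.
The orbit of $0$ is $\pi(A)$, so the action is transitive exactly when $\pi$ is surjective.

A \emph{brace} is an abelian group $(M,+)$ with a second group law $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$.
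This identity says that the multiplicative group $(M,\circ)$ acts on $(M,+)$ by affine maps through left multiplication, and the action is regular.

For a subgroup $H$ of $A$, the elements $h-1$ with $1\neq h\in H$ form a $\Z$-basis of $I_H$.
So a cocycle $\pi$ defines an additive map
\begin{equation}\label{eq linearization}
 \hat\pi:I_H\to M\ ,\qquad h-1\mapsto\pi(h)\ .
\end{equation}
It is a homomorphism of $H$-modules, because $g(h-1)=(gh-1)-(g-1)$ is sent to $\pi(gh)-\pi(g)=g\,\pi(h)$.

\subsection{Products and surjective cocycles}\label{section products}
The following correspondence is standard (cf.~\cite{AFG}).

\begin{pps}\label{pps dictionary}
\leavevmode
\begin{enumerate}[i)]
 \item Let $\pi:P\to M$ be a surjective cocycle, and $G=M\rtimes P$. Then $G=AB=AM=BM$ for two subgroups $A$ and $B$ isomorphic with $P$.
 \item Let $G=AB$, and let $K$ be an abelian normal subgroup of $G$. Then $A\cap KB$ acts transitively by affine maps on $K/(K\cap B)$.
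\end{enumerate}
\end{pps}
\begin{proof}
i) The subgroups $A=\{(\pi(g),g)\ |\ g\in P\}$ and $B=\{(0,g)\ |\ g\in P\}$ are complements of $M$.
Given $(v,g)\in G$, choose $h$ with $\pi(h)=v$.
Then $(v,g)=(\pi(h),h)\cdot(0,h^{-1}g)$.

ii) Both $K$ and $B$ normalize $K\cap B$.
So $KB$ acts by conjugation on $M=K/(K\cap B)$, and $K$ acts trivially.
The map
$$\pi:KB\to M\ ,\qquad \pi(kb)=k(K\cap B)$$
is well defined.
It is a cocycle, since $kb\cdot k'b'=k\,(bk'b^{-1})\cdot bb'$.
Any $k\in K$ can be written as $ab$ with $a\in A$ and $b\in B$.
Then $a=kb^{-1}$ lies in $A\cap KB$, and $\pi(a)=k(K\cap B)$.
Hence the restriction of $\pi$ to $A\cap KB$ is surjective.
\end{proof}

\begin{es}\label{es cyclotomic}
Let $\zeta$ be a primitive $p$-th root of unity, and let $\pp=(1-\zeta)$ in $\Z[\zeta]$, so that $(p)=\pp^{p-1}$.
In the ring $\Z[\zeta]/\pp^{p+1}$ consider the ideal $M=\pp/\pp^{p+1}$ and the group of units $A=1+M$.
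Then $\pi(u)=u-1$ is a bijective cocycle, and $\exp M=p^2$.
The abelian group $A$ is generated by $\zeta$ and the elements $1+z$ with $z\in\pp^2$.
For these, $(1+z)^p-1$ lies in $p\pp^2+\pp^{2p}\subseteq\pp^{p+1}$.
Hence $\exp A=p$.
\end{es}

\section{Method}
\subsection{The sandpile group of two generators}\label{section sandpile}
Let $H=\gen{a,b}$ be finite.
Its Cayley digraph has vertex set $H$, with edges $h\to ha$ and $h\to hb$ for each $h$. Loops and multiple edges are allowed.
The elements
$$h(2-a-b)=2h-ha-hb$$
are the rows of its Laplacian matrix, so \eqref{eq sandpile} is the usual sandpile group of this digraph (cf.~\cite{holroyd}).

\begin{lem}\label{lem sandpile}
Let $H=\gen{a,b}$ be a finite group.
\begin{enumerate}[i)]
 \item $S(a,b)$ is finite, of order at most $2^{|H|-1}$.
 \item If $\psi$ is a homomorphism defined on $H$, then $S(\psi(a),\psi(b))$ is a quotient of $S(a,b)$.
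 \item If $\exp H$ divides $e$, then $\exp S(a,b)$ divides $\kappa(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Put $\Delta=2-a-b$.
Since $\sum_{h\in H}h\Delta=0$, the left ideal $\Z[H]\Delta$ is spanned by the elements $h\Delta$ with $h\neq1$.
The coordinates of an element of $I_H$ in the basis $\{h-1\ |\ h\neq1\}$ are its coefficients at the non-identity elements of $H$.
So $S(a,b)$ is presented by the Laplacian matrix with the row and the column of the identity deleted.

By the matrix-tree theorem for digraphs \cite[Th.~5.6.4]{stanley}, the determinant of this matrix is the number of spanning trees oriented towards the identity. Loops affect neither quantity.
The finite group $H$ is generated by $a$ and $b$ as a monoid, so from each vertex there is a directed path to the identity, and at least one such tree exists.
A tree selects one of the two edges leaving each vertex $h\neq1$, so there are at most $2^{|H|-1}$ trees.

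ii) The ring homomorphism induced by $\psi$ maps $I_H$ onto $I_{\psi(H)}$, and it sends $\Delta$ to $2-\psi(a)-\psi(b)$.

iii) Apply ii) to the homomorphism $R_e\to H$ with $x\mapsto a$ and $y\mapsto b$.
\end{proof}

The next lemma connects these groups with affine actions.

\begin{lem}\label{lem opposite}
Let $\pi:A\to M$ be a cocycle, and let $a,b\in A$ generate a finite subgroup.
If $\pi(a)+\pi(b)=0$, then the order of $\pi(a)$ is finite and divides $\exp S(a,b)$.
\end{lem}
\begin{proof}
Put $H=\gen{a,b}$.
The map \eqref{eq linearization} sends $2-a-b$ to $-\pi(a)-\pi(b)=0$.
Being $H$-linear, it vanishes on $\Z[H](2-a-b)$, so it factors through $S(a,b)$.
Its image contains $\hat\pi(a-1)=\pi(a)$.
\end{proof}

For $e=2$ we have $R_2=C_2\times C_2$.
Its Cayley digraph is a square with each side taken in both directions, which has four spanning trees oriented towards a given vertex.
So $\kappa(2)$ divides $4$.
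Example \ref{es cyclotomic} with $p=2$, together with the two lemmas, shows that $\kappa(2)=4$.

\subsection{A periodic quotient of a free group}\label{section quotient}
We make a free group periodic by imposing power relations whose exponents have a small sum of reciprocals.
This method is due to D.~Osin \cite{osin} and J.-C.~Schlage-Puchta \cite{schlage}.
The dimension count to which we apply it is of the kind used by W.~L\"uck and Osin \cite{luckosin} for $L^2$-Betti numbers.

\begin{lem}\label{lem quotient}
Let $F$ be a countable free group and $p$ a prime.
There are normal subgroups $K_0\leq K_1\leq\cdots$ of $F$, finite subsets $X_k$ of $F$, and finite $p$-quotients $Q_k$ of $F$, with the following properties.
Here $n_k(g)$ denotes the order of the image of $g$ in $Q_k$.
\begin{enumerate}[i)]
 \item $K_k$ is the intersection of the normal subgroups of $p$-power index in $F$ which contain $g^{n_k(g)}$ for all $g\in X_k$.
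 \item $\sum_{g\in X_k}1/n_k(g)<1$.
 \item $F/K$ is a $p$-group, where $K=\bigcup_kK_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Enumerate $F=\{g_1,g_2,\ldots\}$.
We choose $X_k$ and $Q_k$ recursively, and define $K_k$ by i).
Then $F/K_k$ is residually a finite $p$-group, and $Q_k$ is one of its quotients.
Start with $X_0=\emptyset$ and $Q_0=1$, and let $k\geq1$.

If $g_k$ has finite order modulo $K_{k-1}$, then this order is a power of $p$.
In this case put $X_k=X_{k-1}$ and $Q_k=Q_{k-1}$.

Otherwise, the orders of $g_k$ in the finite $p$-quotients of $F/K_{k-1}$ are unbounded.
Choose such a quotient $Q_k$ with $n_k(g_k)\geq2^k$.
By intersecting kernels, we can assume that the map $F\to Q_{k-1}$ factors through $Q_k$.
Put $X_k=X_{k-1}\cup\{g_k\}$.
For $g\in X_{k-1}$, the number $n_k(g)$ is a multiple of $n_{k-1}(g)$.
It also divides $n_{k-1}(g)$, because $g^{n_{k-1}(g)}\in K_{k-1}$.
So the orders of the elements of $X_{k-1}$ are unchanged.

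It follows in both cases that $K_{k-1}\leq K_k$, and that the sum in ii) is at most $\sum_{j=1}^k2^{-j}$.
Moreover $g_k$ has $p$-power order modulo $K_k$, which gives iii).
\end{proof}

\subsection{Proof of the main theorems}\label{section proofs}
\begin{proof}[\bf Proof of Theorem \ref{thm affine}]
Let $\pi:A\to M$ be the surjective cocycle of the action, and let $v\in M$.
Choose $a,b\in A$ with $\pi(a)=v$ and $\pi(b)=-v$.
The subgroup $\gen{a,b}$ is finite, so by Lemma \ref{lem opposite} the order of $v$ is finite and divides $\exp S(a,b)$.
If $\exp A$ divides $e$, then this number divides $\kappa(e)$ by Lemma \ref{lem sandpile}.
The statement on braces follows from \S\ref{section affine}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm sections}]
{\bf i)} The hypotheses pass to the quotients of $G$, so it suffices to consider an abelian normal subgroup $K$.
By Proposition \ref{pps dictionary}, a subgroup of $A$ acts transitively by affine maps on $K/(K\cap B)$.
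By Theorem \ref{thm affine}, the exponent of this quotient divides $\kappa(e)$.
The exponent of $K\cap B$ divides $f$, hence $\exp K$ divides $s$.

{\bf ii)} The $d$ factors of the derived series of a soluble normal section are abelian normal sections of $G$.
Apply i) to each of them.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm periodic}]
Let $F$ be a free group of countably infinite rank, and regard $\Z[F]$ as an $F$-module.
As $\Z[F]$ is countable, there is a cocycle $\pi:F\to\Z[F]$ which maps a basis of $F$ onto $\Z[F]$.
Take the data of Lemma \ref{lem quotient}, and let $J$ be the left ideal of $\Z[F]$ generated by $\pi(K)$.

\emph{Step I: $J$ contains no non-zero integer.}
It is enough to prove this, for each $k$, for the left ideal $J_k$ generated by $\pi(K_k)$.
Write $Q=Q_k$ and $n(g)=n_k(g)$, and denote by a bar the ring homomorphism $\Z[F]\to\Q[Q]$.
Consider the left ideal
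$$L=\sum_{g\in X_k}\Q[Q]\;\overline{\pi(g^{n(g)})}\ .$$
By \eqref{eq power}, the summand belonging to $g$ is the image, under right multiplication by $\overline{\pi(g)}$, of
$$\Q[Q]\,(1+\bar g+\cdots+\bar g^{\,n(g)-1})\ .$$
This space has dimension $|Q|/n(g)$, because $\bar g$ has order $n(g)$.
By Lemma \ref{lem quotient},
$$\dim L\ \leq\ |Q|\sum_{g\in X_k}\frac1{n(g)}\ <\ |Q|\ .$$
So $L$ is a proper left ideal, and it contains no non-zero integer.

Let $\Lambda$ be the image of $\Z[F]$ in $\Q[Q]/L$.
It is a $Q$-module, and a free abelian group of finite rank.
The quotients $(\Lambda/p^i\Lambda)\rtimes Q$ show that $\Lambda\rtimes Q$ is residually a finite $p$-group.
The homomorphism
$$F\to\Lambda\rtimes Q\ ,\qquad g\mapsto\big(\overline{\pi(g)}+L\,,\ \bar g\big)$$
is trivial on $g^{n(g)}$ for every $g\in X_k$.
By the definition of $K_k$, it is therefore trivial on $K_k$.
Hence $\overline{J_k}\subseteq L$, and $J_k$ contains no non-zero integer.

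\emph{Step II: the action.}
Let $M$ be the quotient of $\Z[F]/J$ by its torsion subgroup.
It is a torsion-free $F$-module, and it is non-zero by Step I.
The induced cocycle $\rho:F\to M$ is surjective and vanishes on $K$.
Thus $\rho(gu)=\rho(g)$ for $g\in F$ and $u\in K$.
Since $K$ is normal, we also have
$$u\,\rho(g)=\rho(ug)=\rho(g\cdot g^{-1}ug)=\rho(g)\ ,$$
so $K$ acts trivially on $M$.

Therefore $\rho$ descends to a surjective cocycle of the countable $p$-group $F/K$, which gives the required action.
The second assertion follows from Proposition \ref{pps dictionary}.
\end{proof}

\end{document}
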